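\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\renewcommand{\AA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\zb}{{\bar z}}
\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dvsr}{div}

\begin{document}
\title{Bounding tangencies of sections on abelian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an abelian variety of any dimension over the function field of a complex curve of genus $g$, with $\delta$ places of bad reduction, and a rational point $P$ no positive multiple of which is constant. We show that the multiples of $P$ are tangent to the zero section over at most $2g-2+\delta$ points. This follows from an exact formula which in dimension one is that of Ulmer and Urz\'ua. We also prove a bound for admissible normal functions.
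\end{abstract}

\maketitle

\section{Introduction}
Let $\CC$ be a smooth, connected, projective curve of genus $g$ over $\C$, with function field $K$. Let $A$ be an abelian variety of dimension $n$ over $K$, with N\'eron model $\AA\to\CC$ and zero section $O$. We write $S\subset\CC$ for the set of points of bad reduction, $\delta=|S|$, and $\omega=O^*(\Omega^1_{\AA/\CC})$, a vector bundle of rank $n$.

We identify a point $P\in A(K)$ with the corresponding section of $\AA$. Call $P$ \emph{flat} if some positive multiple of it is a constant point of a constant abelian subvariety of $A$. If $A$ has no constant part, this just means that $P$ is torsion. For $P$ not flat, we are interested in the set
\[T_{tor}:=\bigcup_{m>0}\left\{t\in\CC\mid mP\text{ is tangent to }O\text{ over }t\right\}.\]
When $n=1$, Ulmer and Urz\'ua \cite{UU21} proved that $|T_{tor}|\le 2g-2-d+\delta$, where $d=\deg\omega$. We extend their theorem to all abelian varieties, with no loss as the dimension grows.

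\begin{thm}\label{thm:main}
Suppose that $P$ is not flat. Then
\[|T_{tor}|\le 2g-2-d_P+\delta,\]
where $d_P$, defined in \eqref{eq:dP}, is an integer with the following properties.
\begin{enumerate}
\item $d_P\ge0$. In particular, $|T_{tor}|\le2g-2+\delta$.
\item If $n=1$, then $d_P=\deg\omega$.
\item $d_P=0$ if and only if there is an elliptic curve $E\subset A$ with everywhere good reduction such that the image of $P$ in $A/E$ is flat.
\end{enumerate}
\end{thm}

The bound comes from an exact count (Theorem~\ref{thm:total}): if $I(P,t)$ is the order of contact over $t$ between $P$ and the Betti foliation, then
\begin{equation}\label{eq:total}
\sum_{t\in\CC}\left(I(P,t)-1\right)=2g-2-d_P.
\end{equation}

One would like to bound $d_P$ from below by an invariant of $\omega$ which reduces to $d$ when $n=1$. Adding a factor to $A$ on which $P$ is zero does not change $d_P$, so the natural candidate is $\mu_{\min}(\omega)$, the least slope of a quotient bundle of $\omega$. This works for the abelian varieties \emph{of modular type} defined in Section~\ref{ss:modular}, which include those pulled back from Shimura curves and Hilbert modular varieties. In general it fails.

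\begin{thm}\label{thm:slope}\mbox{}
\begin{enumerate}
\item If $A$ has semistable reduction and is of modular type, then $d_P\ge\mu_{\min}(\omega)$ for every non-flat $P$.
\item For every $k\ge1$, there are a curve $\CC$, an abelian surface $A$ over $\C(\CC)$ with semistable reduction and $\delta=6$, and a non-flat point $P$, such that $\omega$ is a semistable bundle of slope $4k$ and $d_P\le2k$.
\end{enumerate}
\end{thm}

The examples in (2) involve contact of high order with leaves which need not be torsion. We do not know whether the weaker inequality $|T_{tor}|\le2g-2-\mu_{\min}(\omega)+\delta$ always holds.

The method also applies to families of intermediate Jacobians. In Theorem~\ref{thm:normal} we obtain the bound $\frac12(\ell^2+1)(2g-2+\delta)$ for admissible normal functions of Hodge level at most $2\ell-1$, again independently of the rank.

\subsection{Constant abelian varieties}
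If $A$ is constant, the bound is classical. A non-flat point is then a non-constant map from $\CC$ to a complex abelian variety, and its derivative is a vector $f\,dz$ of $n$ holomorphic 1-forms. Tangencies with constant sections are the common zeroes of these forms. They number $2g-2-d_P$, where $d_P$ is the degree of the Gauss map $[f]:\CC\to\P^{n-1}$. This degree is non-negative because the Gauss map is holomorphic, and it is zero exactly when $\CC$ maps to a translate of an elliptic curve.

\subsection{Outline of the general case}
In general, the derivative of $P$ transverse to the Betti foliation is a real-analytic 1-form $\eta_P=f\,dz$ with values in $\omega^\vee$. For $n=1$, its zeroes are counted in \cite{UU21} by winding numbers. For $n>1$, the zeroes of a smooth section can be removed by a small perturbation, so topology places no limit on them. They are governed by the degree of the line subbundle spanned by $f$, and since this subbundle is not holomorphic, its degree has no evident sign.

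We compute that degree as a curvature integral. The failure of $f$ to be holomorphic contributes a term $|\partial f/\partial\zb|^2$ of the wrong sign. The main point of the paper is that this term is cancelled exactly by the curvature of the Hodge metric, because the period matrix is symmetric. What remains is a sum of two squares.

\subsection{Earlier work}
For $n=1$, finiteness of $T_{tor}$ is due to Ulmer and Urz\'ua \cite{UU22} and to Corvaja, Demeio, Masser, and Zannier \cite{CDMZ}. Ulmer and Voloch \cite{UV} treat positive characteristic. We take from \cite{UU21} the local multiplicities and the plan of comparing them with the zeroes of $\eta_P$. The Betti map in higher dimension is studied in \cite{ACZ}. The differential equation \eqref{eq:CR} for $\eta_P$ is due to Mok and To \cite{MT}. Mok and Ng \cite{MN} used it to give a differential-geometric proof of the formula of \cite{UU21}, and they proposed extending the method to certain abelian schemes, such as those over Shimura curves.

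For $n>1$, finiteness theorems over $\overline{\mathbb Q}$ for torsion values and for tangencies with subgroup schemes are proved in \cite{BC} and \cite{Ot}. Intersection multiplicities of sections with a fixed divisor are studied in \cite{Bu} and \cite{Ga}, with constants depending on $A$. To our knowledge, no bound on $|T_{tor}|$ in terms of $g$ and $\delta$ was known for general $A$.

\subsection{Plan of the paper}
Sections~\ref{s:analytic} and \ref{s:Betti} set up the analytic description of $\AA$ and the multiplicities $I(P,t)$. Section~\ref{s:form} contains the curvature calculation, and Section~\ref{s:zeroes} relates $I(P,t)$ to the size of $\eta_P$. We prove Theorem~\ref{thm:main} in Section~\ref{s:proof} and Theorem~\ref{thm:slope} in Section~\ref{s:slope}. Section~\ref{s:examples} discusses sharpness and normal functions.

\section{$\AA$ as a complex manifold}\label{s:analytic}
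Put $\CC^0=\CC\setminus S$ and fix a polarization of $A$. We use $z$ for a local coordinate on $\CC$, and subscripts $z$, $\zb$ for partial derivatives.

\subsection{Uniformization}\label{ss:unif}
The fiberwise exponential $\exp:\omega^\vee\to\AA$ is a local biholomorphism onto the union of the identity components of the fibers. Let $V$ be the local system on $\CC^0$ with fibers $H_1(\AA_t,\R)$. We view its sections as holomorphic sections of $\omega^\vee$, namely the constant real linear combinations of periods. Locally, a symplectic basis of $V$ identifies $\omega^\vee$ with the trivial bundle $\C^n$ in such a way that the sections of $V$ are
\[\tau r+s,\qquad r,s\in\R^n.\]
Here $\tau$ is a holomorphic symmetric matrix, and $Y=\im\tau$ is positive definite.

We will use two results of Deligne \cite{De}. The first is the theorem of the fixed part [4.1.2, 4.4.3]: the global sections of $V$ are exactly the constant vectors in the Lie algebra of the largest constant abelian subvariety of $A$. In particular they form a complex vector space. The second is that every rank one sub-local system of $V\otimes\C$ has finite monodromy [4.2.8].

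\subsection{The Hodge metric}
The polarization defines a Hermitian metric on $\omega^\vee$ over $\CC^0$, given locally by $\pair{u,v}={}^t\bar v\,Y^{-1}u$. The norm $|v|$ of a vector always refers to this metric. Put
\[M=Y_zY^{-1}=\frac1{2i}\tau'Y^{-1},\qquad Bv=M\bar v,\]
so that $B$ is antilinear. The Chern connection is
\[\nabla_zv=Y(Y^{-1}v)_z=v_z-Mv,\qquad\nabla_\zb v=v_\zb.\]
Since $Y$ is harmonic, its curvature $R=[\nabla_z,\nabla_\zb]$ is $M_\zb=-M\overline M=-B^2$. The matrix $Y^{-1}Y_zY^{-1}$ is symmetric, so $\pair{Bu,v}=\pair{Bv,u}$. Taking $u=Bv$ gives
\begin{equation}\label{eq:R}
\pair{Rv,v}=-|Bv|^2.
\end{equation}

\subsection{Bad fibers}\label{ss:bad}
Let $\Delta$ be a small disk with coordinate $z$ centered at $t\in\CC$, and let $\Delta'=\Delta\setminus\{t\}$. Suppose first that $A$ has semistable reduction at $t$, with toric rank $q\ge0$. The standard description of such a degeneration (see \cite[Ch.~III]{FC}) provides a frame of $\omega^\vee$ over $\Delta$ in which
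\begin{equation}\label{eq:tau}
\tau=\frac{\log z}{2\pi i}\pmat{N&0\\0&0}+\tau_0(z).
\end{equation}
Here $N$ is a real, positive definite $q\times q$ matrix, $\tau_0$ is holomorphic on $\Delta$, and the lower right block of $\im\tau_0(0)$ is positive definite. Put $L=-\frac1{2\pi}\log|z|$. Inverting $Y$ by blocks, we find
\begin{equation}\label{eq:blocks}
\begin{gathered}
Y^{-1}=\pmat{L^{-1}N^{-1}+O(L^{-2})&O(L^{-1})\\O(L^{-1})&O(1)},\\
\tau'Y^{-1}=\frac1{2\pi izL}\left(\pmat{\mathrm{Id}&O(1)\\0&0}+O(L^{-1})\right).
\end{gathered}
\end{equation}
Thus the logarithms of the Hodge norm and of the Euclidean norm differ by $O(\log L)$. Since $\|B\|^2\le\operatorname{tr}(M\overline M)$, we also have
\begin{equation}\label{eq:B}
\|B\|=o(1/|z|).
\end{equation}

The sections of $V$ over $\Delta'$ are the $\tau r+s$ for which the first $q$ entries of $r$ vanish. They extend holomorphically to $\Delta$. Evaluation at $t$ maps them isomorphically onto a real subspace of $\C^n$ complementary to $i\R^q\times\{0\}$.

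In general, $A$ acquires semistable reduction after a base change $z=\zeta^e$. By \cite[Thm.~4.2]{Ed}, the sections of $\omega^\vee$ over $\Delta$ are the Galois-invariant sections of the corresponding bundle upstairs. Diagonalizing the Galois action, we get a frame $u_1,\dots,u_n$ upstairs and integers $0\le k_j<e$ such that the $\zeta^{k_j}u_j$ form a frame downstairs. Hence, for a holomorphic section $w$ of $\omega^\vee$ over $\Delta$, the orders of vanishing in the two bundles satisfy
\begin{equation}\label{eq:floor}
\ord_{z=0}(w)=\lfloor\ord_{\zeta=0}(w)/e\rfloor.
\end{equation}
It follows from the semistable case that the sections of $V$ over $\Delta'$ still extend to $\Delta$, and that \eqref{eq:B} still holds.

\section{Contact with the Betti foliation}\label{s:Betti}

\subsection{Betti coordinates}
The local sections $\exp(v)$, with $v$ a section of $V$, are the leaves of the \emph{Betti foliation} of $\AA$ over $\CC^0$. Locally on $\CC^0$ we may write
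\[P=\exp(w),\qquad w=\tau r+s,\]
where $w$ is holomorphic and $\beta=(r,s)$ is a real-analytic map to $\R^{2n}$, the \emph{Betti map}. The next lemma is a well-known form of Manin's theorem of the kernel.

\begin{lemma}\label{lemma:flat}
The map $\beta$ is locally constant if and only if $P$ is flat.
\end{lemma}

\begin{proof}
Flat sections clearly have locally constant Betti maps. Conversely, suppose that $\beta$ is locally constant and take $t\in\CC^0$. Then $P(t)$ lies in the closed subgroup of $\AA_t$ fixed by monodromy. This subgroup has finitely many components, and by the theorem of the fixed part its identity component is the fiber of a constant abelian subvariety. So a multiple of $P$ agrees at $t$ with a constant point. Both sections are leaves, so they agree everywhere.
\end{proof}

From now on $P$ is not flat. By analyticity, $\beta$ is then constant on no open set.

\subsection{Local multiplicities}\label{ss:I}
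Let $t\in\CC$, and choose $m>0$ such that $mP(t)$ lies in the identity component of $\AA_t$. On a small disk $\Delta$ about $t$, write $mP=\exp(w)$ and define
\[I(P,t)=\sup_{v\in V(\Delta')}\ord_t(w-v).\]
Two choices of $w$ differ by an element of $V(\Delta')$, so this depends on neither $w$ nor $m$. For $n=1$ it is the multiplicity of \cite[\S4]{UU21}. We will see in Proposition~\ref{prop:growth} that it is finite.

We have $I(P,t)\ge0$ for all $t$, and $I(P,t)\ge1$ for $t\in\CC^0$. If $mP$ meets $O$ over $t$, we may choose $w$ with $w(t)=0$, so the order of contact of $mP$ with $O$ is at most $I(P,t)$. Therefore
\[T_{tor}\subset T_{Betti}:=\{t\in\CC\mid I(P,t)\ge2\}.\]

Let $z=\zeta^e$ be a base change giving semistable reduction, let $I'$ be the multiplicity computed upstairs, and put $\nu_t=I'/e$. Since $w$ is Galois invariant, replacing a section $v$ upstairs by its Galois average does not decrease $\ord_{\zeta=0}(w-v)$. So $I'$ can be computed using only $v\in V(\Delta')$, and \eqref{eq:floor} gives
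\begin{equation}\label{eq:nu}
I(P,t)=\lfloor\nu_t\rfloor.
\end{equation}

\section{A vector-valued 1-form}\label{s:form}
We first prove two general statements which take the place of winding numbers. We normalize $dd^c=\frac i\pi\partial\bar\partial$, so that $dd^c\log|z|$ is the unit mass at $0$.

\subsection{A curvature identity}
Consider a Hermitian holomorphic vector bundle on a connected Riemann surface, with Chern connection $\nabla$ and curvature $R=[\nabla_z,\nabla_\zb]$. Let $f\,dz$ be a real-analytic 1-form with values in it, not identically zero. Where $f\ne0$, put
\[a=\frac{\pair{\nabla_zf,f}}{|f|^2},\qquad b=\frac{\pair{f_\zb,f}}{|f|^2},\]
and
\begin{equation}\label{eq:Theta}
\alpha=\frac{b\,d\zb-\bar b\,dz}{2\pi i},\qquad
\Theta=\frac i{2\pi}\left(\frac{|\nabla_zf-af|^2}{|f|^2}+|b|^2\right)dz\wedge d\zb.
\end{equation}
These real forms are unchanged when $f$ is multiplied by a holomorphic function, so they are independent of the coordinate. Note that $\Theta\ge0$.

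\begin{prop}\label{prop:curv}
Suppose that $|f_\zb|\le C|f|$ locally, for a constant $C$. Then the zeroes of $f$ are isolated, and we have an equality of currents
\[dd^c\log|f|+d\alpha=[\dvsr f]+\Theta-\frac i{2\pi}\,\frac{\pair{Rf,f}+|f_\zb|^2}{|f|^2}\,dz\wedge d\zb,\]
where $[\dvsr f]$ counts each zero of $f$ with its order of vanishing.
\end{prop}

\begin{proof}
Away from the zeroes, $(\log|f|^2)_z=a+\bar b$. The left side is therefore
\[\frac1{2\pi i}\,d(a\,dz+b\,d\zb)=\frac i{2\pi}(a_\zb-b_z)\,dz\wedge d\zb.\]
Since $\nabla$ is compatible with the metric,
\begin{align*}
a_\zb&=\frac{\pair{\nabla_\zb\nabla_zf,f}+|\nabla_zf|^2}{|f|^2}-a(\bar a+b),\\
b_z&=\frac{\pair{\nabla_z\nabla_\zb f,f}+|f_\zb|^2}{|f|^2}-b(a+\bar b).
\end{align*}
Subtracting, and using $|\nabla_zf|^2-|a|^2|f|^2=|\nabla_zf-af|^2$, gives the formula.

Now suppose that $f$ vanishes to order $m$ at $z=0$. Then $f_\zb=O(|z|^m)$, so the degree $m$ part of the Taylor series of $f$ in a holomorphic frame is holomorphic. Hence $f=z^mf_1$, where $f_1$ is continuous and non-zero at $0$ and has bounded first derivatives on a punctured disk. Replacing $f$ by $f_1$ removes a point mass $m$ from $dd^c\log|f|$ and leaves $\alpha$, $\Theta$, and the last term unchanged. For $f_1$, the form $a\,dz+b\,d\zb$ and its exterior derivative are bounded on the punctured disk. By Stokes' theorem there is no further contribution at $0$.
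\end{proof}

\subsection{A global count}
Let $\Sigma\subset\CC$ be finite and $U=\CC\setminus\Sigma$. Suppose given, for each local coordinate $z$ on $U$, a locally integrable function $\psi$ such that $e^\psi|dz|$ is independent of $z$. Suppose also given a locally bounded real 1-form $\alpha$ on $U$.

\begin{prop}\label{prop:count}
Assume that the current $\mu=dd^c\psi+d\alpha$ is a measure on $U$ whose negative part has finite mass. Assume that for each $t\in\Sigma$ there is a real number $c_t$ such that, in a coordinate centered at $t$, the coefficients of $\alpha$ are $o(1/|z|)$ and
\begin{equation}\label{eq:psi}
\psi\le(c_t+o(1))\log|z|.
\end{equation}
Then $\mu$ has finite mass, and
\[\mu(U)\le2g-2-\sum_{t\in\Sigma}c_t.\]
Equality holds if \eqref{eq:psi} is an equality for every $t\in\Sigma$.
\end{prop}

\begin{proof}
Let $e^{\psi_0}|dz|$ be a smooth metric on $\CC$. Then $\int_\CC dd^c\psi_0=2g-2$ by Gauss--Bonnet, and $\phi=\psi-\psi_0$ is a function on $U$. Scale the coordinates at the points of $\Sigma$ so that the disks $|z|\le1$ are disjoint, and write $z=e^{-x+i\vartheta}$ on each.

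Let $\rho$ be a smooth non-decreasing function equal to $0$ for $x\le0$ and to $1$ for $x\ge1$. For $T>1$, let $\chi_T$ be $1$ outside the disks and
\[\chi_T=1-\frac1T\int_0^x\left(\rho(u)-\rho(u-T)\right)du\]
inside them. Then $\chi_T$ is smooth with compact support in $U$, $0\le\chi_T\le1$, and $\chi_T\to1$ pointwise as $T\to\infty$. We have
\[\int\chi_T\,\mu=\int\chi_T\,dd^c\psi_0+\int\phi\,dd^c\chi_T-\int d\chi_T\wedge\alpha.\]
The first term tends to $2g-2$. The last tends to $0$, because $|d\chi_T/dx|\le1/T$ on $[0,T+1]$ and the coefficient of $d\vartheta$ in $\alpha$ tends to $0$ as $x\to\infty$. If $\Phi(x)$ is the mean of $\phi$ over $\vartheta$, the disk about $t$ contributes
\[\frac1T\int\Phi(x)\left(\rho'(x-T)-\rho'(x)\right)dx\le-c_t+o(1)\]
to the middle term, with equality if \eqref{eq:psi} is an equality. Fatou's lemma now shows that the positive part of $\mu$ has finite mass, and dominated convergence finishes the proof.
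\end{proof}

\subsection{The form $\eta_P$}
In the notation of Section~\ref{s:Betti}, let
\[\eta_P=\tau\,dr+ds=f\,dz,\qquad f=w'-\tau'r=w'-\tau'Y^{-1}\im w.\]
This is the image of $d\beta$ under $V\to\omega^\vee$, so it is a well-defined, non-zero, real-analytic section of $\Omega^1_\CC\otimes\omega^\vee$ over $\CC^0$.

Comparing coefficients gives $\tau r_z+s_z=f$ and $\tau r_\zb+s_\zb=0$. Conjugating the second relation and substituting it in the first, we get
\begin{equation}\label{eq:rz}
s_z=-\bar\tau r_z,\qquad f=2iYr_z.
\end{equation}
Thus $r_\zb=-\frac1{2i}Y^{-1}\bar f$, and $f_\zb=-\tau'r_\zb$ becomes
\begin{equation}\label{eq:CR}
f_\zb=Bf.
\end{equation}
So Proposition~\ref{prop:curv} applies, and by \eqref{eq:R} and \eqref{eq:CR} its last term vanishes. Writing $\alpha_P$ and $\Theta_P$ for the forms \eqref{eq:Theta} attached to $\eta_P$, we obtain
\begin{equation}\label{eq:key}
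dd^c\log|f|+d\alpha_P=[\dvsr f]+\Theta_P\qquad\text{on }\CC^0.
\end{equation}
This calculation is local, and is valid for any holomorphic $\tau$ and $w$ with $f\not\equiv0$. When $n=1$ we have $\nabla_zf=af$ and $|b|=|M|$, so $\Theta_P$ is the Chern form of $\omega$:
\begin{equation}\label{eq:rank1}
\Theta_P=\frac i{2\pi}\,\frac{d\tau\wedge d\bar\tau}{4(\im\tau)^2}.
\end{equation}

\section{Zeroes, growth, and multiplicities}\label{s:zeroes}

\begin{prop}\label{prop:growth}
For every $t\in\CC$, the number $\nu_t$ is finite. In a coordinate centered at $t$,
\[\log|f|=(\nu_t-1+o(1))\log|z|.\]
\end{prop}

\begin{proof}
Under $z=\zeta^e$ we have $f\,dz=e\zeta^{e-1}f\,d\zeta$, so it suffices to treat semistable reduction, where $\nu_t=I(P,t)$. Since $\eta_{mP}=m\eta_P$, we may assume that $P=\exp(w)$ with $w$ holomorphic on $\Delta$. We work in the frame of \eqref{eq:tau}, and it is enough to estimate the Euclidean norm of $f$. Subtracting an element of $V(\Delta')$ from $w$ changes neither $f$ nor $I(P,t)$. By Section~\ref{ss:bad}, we may thus assume that $w(0)=(ic,0)$ with $c\in\R^q$.

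Suppose that $c\ne0$. No element of $V(\Delta')$ takes the value $w(0)$ at $t$, so $I(P,t)=0$. We have $\im w=(c,0)+O(|z|)$ and $w'=O(1)$, so \eqref{eq:blocks} gives
\[f=-\frac{(c,0)+o(1)}{2\pi izL}.\]
This is the required estimate.

Suppose that $c=0$. No non-zero element of $V(\Delta')$ vanishes at $t$, so $I(P,t)$ is the order $k\ge1$ of $w$. It is finite because $\eta_P\not\equiv0$ near $t$. Write $w=w_kz^k+O(|z|^{k+1})$ with $w_k\ne0$. Then \eqref{eq:blocks} gives
\[f=z^{k-1}\left(kw_k+O(L^{-1})\right),\]
and the estimate again follows.
\end{proof}

In particular, every point of $\CC$ has a punctured neighborhood free of zeroes of $\eta_P$. So $\eta_P$ has finitely many zeroes, and they are exactly the points of $T_{Betti}\cap\CC^0$.

\section{Proof of the main theorem}\label{s:proof}
Define
\begin{equation}\label{eq:dP}
d_P=\int_{\CC^0}\Theta_P+\sum_{t\in S}\left(\nu_t-\lfloor\nu_t\rfloor\right).
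\end{equation}
Both terms are non-negative, and the second vanishes if $A$ has semistable reduction.

\begin{thm}\label{thm:total}
If $P$ is not flat, then
\[\sum_{t\in\CC}\left(I(P,t)-1\right)=2g-2-d_P.\]
In particular, $d_P$ is a non-negative integer independent of the polarization.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:count} with $\Sigma=S\cup T_{Betti}$, $\psi=\log|f|$, and $\alpha=\alpha_P$. By \eqref{eq:key}, $\mu=\Theta_P\ge0$. The hypothesis on $\alpha$ follows from $|b|\le\|B\|$ and \eqref{eq:B}. By Proposition~\ref{prop:growth}, \eqref{eq:psi} is an equality with $c_t=\nu_t-1$. Since $\nu_t=1$ outside $\Sigma$, we get
\[\int_{\CC^0}\Theta_P=2g-2-\sum_{t\in\CC}(\nu_t-1).\]
Now use \eqref{eq:nu}.
\end{proof}

Outside $T_{Betti}$, the term $I(P,t)-1$ is zero for $t\notin S$ and at least $-1$ for $t\in S$. This yields the inequality of Theorem~\ref{thm:main}, with multiplicities.

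\begin{cor}\label{cor:bound}
If $P$ is not flat, then
\[|T_{tor}|\le|T_{Betti}|\le\sum_{t\in T_{Betti}}\left(I(P,t)-1\right)\le2g-2-d_P+\delta.\]
\end{cor}

It remains to prove parts (2) and (3) of Theorem~\ref{thm:main}.

\subsection{Elliptic curves}
Let $n=1$. By \eqref{eq:rank1}, the integral in \eqref{eq:dP} is $\deg(j)/12$, where $j:\CC\to\P^1$ is the $j$-invariant. This is the degree of $\omega$ after a semistable base change, divided by the degree of the base change. By Section~\ref{ss:I}, $e\nu_t$ is the order upstairs of a section of $\omega^\vee$ over $\Delta$, so $\nu_t-\lfloor\nu_t\rfloor=k_1/e$ in the notation of Section~\ref{ss:bad}. The numbers $k_1/e$ measure the change in $\omega$ under base change, so that $\deg\omega=\deg(j)/12+\sum_{t\in S} k_1/e=d_P$. This proves (2).

\subsection{The extremal case}
Suppose first that the image of $P$ in $A/E$ is flat for some elliptic curve $E\subset A$. By Poincar\'e reducibility, a multiple $mP$ is the sum of a point $Q\in E(K)$ and a flat point, so $m\eta_P=\eta_Q$. By Proposition~\ref{prop:growth}, the numbers $\nu_t$ are the same for $P\in A(K)$ and $Q\in E(K)$. Hence $d_P=d_Q=\deg\omega_E$. This is one twelfth of the degree of the minimal discriminant of $E$, so it vanishes if and only if $E$ has everywhere good reduction.

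To prove (3), it is therefore enough to produce such an $E$ when $\Theta_P=0$. In that case, on $U=\CC^0\setminus T_{Betti}$ we have $b=0$ and $\nabla_zf=af$, and $\log|f|$ is harmonic by \eqref{eq:key}. So $U$ is covered by coordinates in which $|f|=1$, and these are unique up to rotations and translations. In such a coordinate $a=0$, so $\nabla_zf=0$.

By \eqref{eq:rz}, $\nabla_zf=2iYr_{zz}$ and $s_{zz}=-\bar\tau r_{zz}$. Thus $\beta_{zz}=0$. As $\beta$ is real, also $\beta_{\zb\zb}=0$, and so $\beta_{z\zb}$ is constant. Therefore
\[v:=f_\zb=\tau r_{z\zb}+s_{z\zb}\]
is a section of $V$. It is unchanged by rotations and translations of $z$, so it is a global section over $U$, and hence over $\CC^0$.

We claim that $v=0$. Any section $u=\tau r_0+s_0$ of $V$ satisfies
\[\nabla_zu=M(2iYr_0-u)=-Bu.\]
By the theorem of the fixed part, this applies to both $v$ and $iv$. Since $\nabla_z$ is linear and $B$ is antilinear, $\nabla_zv=0$. Now differentiating $\pair{f,v}=\bar b=0$ with respect to $\zb$ gives $|v|^2=0$, as claimed.

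So $\beta$ is an affine function of $z$ and $\zb$. The image of $d\beta$ is then a rank two sub-local system $W\subset V$, whose fibers are the complex lines $\C f$. The vector $\beta_z$ and its conjugate span two rank one sub-local systems with sum $W\otimes\C$, so $W$ has finite monodromy by Section~\ref{ss:unif}.

Pass to a finite Galois cover $\CC'\to\CC$ trivializing $W$. Then $W$ is a fixed complex line in the Lie algebra of the largest constant abelian subvariety $A_0$ of $A$ over $\C(\CC')$. The quotient $A/A_0$ has no constant part, so the image of $P$ in it is torsion by Lemma~\ref{lemma:flat}. A multiple of $P$ is thus a non-constant map $\CC'\to A_0$ whose derivative lies in $W$. Its image is a translate of an elliptic curve $E$ with Lie algebra $W$. Since $W$ is defined over $\CC^0$, the subvariety $E$ is Galois stable and descends to $K$. The image of $P$ in $A/E$ has locally constant Betti map, so it is flat. This completes the proof of Theorem~\ref{thm:main}.\qed

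\section{Comparison with the slope of $\omega$}\label{s:slope}

\subsection{Abelian varieties of modular type}\label{ss:modular}
We say that $A$ is \emph{of modular type} if, for some polarization, $V$ is an orthogonal sum of real sub-variations of Hodge structure $V_j$, each of which locally has a scalar period matrix $\tau_j\cdot\mathrm{Id}$ in a suitable real symplectic basis. This holds if $A$ is isotrivial. It holds if $A$ has multiplication by a totally real field of degree $n$, with one $V_j$ for each real place. It also holds for families pulled back from Shimura curves, where $V$ is a sum of standard and trivial representations of the non-compact factor $\mathrm{SL}_2(\R)$.

\begin{proof}[Proof of Theorem~\ref{thm:slope}(1)]
Over $\CC^0$ we have an orthogonal holomorphic decomposition $\omega=\bigoplus\omega_j$. The Hodge metric has logarithmic growth at $S$ by \eqref{eq:tau} and \eqref{eq:blocks}. So the decomposition extends over $\CC$, and degrees are computed by curvature integrals. The slope of $\omega_j$ is therefore $\int\Theta_j$, where $\Theta_j$ is the form \eqref{eq:rank1} for $\tau_j$.

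Choose $j$ such that the component $f_j$ of $f$ is not identically zero. It suffices to show that $d_P\ge\int\Theta_j$, and we may assume that $\tau_j$ is not constant.

For a real unit vector $u$, let $f_u$ be the orthogonal projection of $f_j$ to the line $\C u$. It is the function attached by Section~\ref{s:form} to the rank one data $\tau_j$ and ${}^tu\,w_j$, where $w_j$ is the component of $w$. For almost all $u$ it is not identically zero, and then \eqref{eq:key} and \eqref{eq:rank1} give
\[dd^c\log|f_u|+d\alpha_u\ge\Theta_j.\]
Let $\psi$ and $\alpha$ be the averages of $\log|f_u|$ and $\alpha_u$ over the unit sphere. Wherever $\tau_j'\ne0$, the lines $\C u$ are exactly the $B$-stable complex lines of $\omega_j^\vee$, so these averages are independent of the symplectic basis. We have
\[\log|f_j|-C\le\psi\le\log|f|\]
for a constant $C$. (For the lower bound, keep only the larger of the real and imaginary parts of $f_j$.) So $\psi$ is locally integrable, and Fubini's theorem gives $dd^c\psi+d\alpha\ge\Theta_j$. The coefficients of $\alpha$ are $O(\|B\|)$. Propositions~\ref{prop:count} and \ref{prop:growth}, with $\Sigma=S\cup T_{Betti}$, now give
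\[\int\Theta_j\le2g-2-\sum_{t\in\CC}(\nu_t-1)=d_P.\qedhere\]
\end{proof}

The rest of this section proves Theorem~\ref{thm:slope}(2).

\subsection{A pencil of curves of genus two}\label{ss:pencil}
For a small complex number $\sigma$, let $F=(x-1)^2h$, where
\[h=x^3+\tfrac23(1-4\sigma)x^2+\tfrac13(1-28\sigma+6\sigma^2)x+16\sigma^2.\]
The roots of $h$ are simple and different from $1$, as one sees at $\sigma=0$. Expanding shows that
\begin{equation}\label{eq:crit}
xF'-F=4(x-1)(x^2-\sigma x-2\sigma)^2.
\end{equation}
For $\sigma\ne0$, let $A$ be the Jacobian of the curve
\[y^2=F(x)-tx\]
over $\C(t)$, and let $P$ be the class of $(0,4\sigma)-\infty$.

The singular fibers at finite $t$ lie over the critical values of $F/x$. By \eqref{eq:crit}, the fiber at $t=0$ has one node, at $x=1$. The two roots $x_1,x_2$ of $x^2-\sigma x-2\sigma$ give critical values $t_1,t_2$, at which $F-tx$ has a triple root. These values are non-zero, and they are distinct because $F$ has degree $5$. The remaining roots of $F-t_jx$ are simple.

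Away from $t_1,t_2,\infty$, the curve is stable and $dx/y$, $x\,dx/y$ form a frame of $\omega$. At these three points $A$ has potentially good reduction, as follows.

Near $t_j$, put $t=t_j+u^6$, $x=x_j+u^2X$, and $y=u^3Y$. The stable fiber is the union of two elliptic curves: the normalization of the original fiber, and a curve $Y^2=cX^3-x_j$ with $c\ne0$. Restricting to these components shows that a frame of $\omega$ after the base change is
\begin{equation}\label{eq:frame1}
(x-x_j)\,dx/y,\qquad (t-t_j)^{1/6}\,dx/y=dX/Y.
\end{equation}

Near $\infty$, put $t=u^{-8}$, $x=u^{-2}X$, and $y=u^{-5}Y$. The fiber at $u=0$ is the smooth curve $Y^2=X^5-X$, so a frame is
\begin{equation}\label{eq:frame2}
t^{3/8}\,dx/y=dX/Y,\qquad t^{1/8}\,x\,dx/y=X\,dX/Y.
\end{equation}
Here the point $(0,4\sigma)$ becomes $(X,Y)=(0,4\sigma u^5)$, which has contact of order exactly $5$ with a section of Weierstrass points. The Abel--Jacobi map is an embedding, so $P$ has contact of order exactly $5$ with a 2-torsion section. A flat section meeting a leaf coincides with it. Thus $P$ is not flat, and $\nu_\infty=5/8$.

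\begin{lemma}\label{lemma:sigma}
There are arbitrarily small $\sigma\ne0$ for which $I(P,0)\ge1$.
\end{lemma}

\begin{proof}
The identity component of the fiber at $t=0$ is the generalized Jacobian $\C^2/\Lambda_\sigma$ of $y^2=F(x)$. Here $\Lambda_\sigma$ is the discrete group of rank $3$ formed by the periods of $(dx/y,\,x\,dx/y)$ on the smooth locus. Its real span $H_\sigma$ is a real hyperplane, which is defined and varies continuously for all small $\sigma$, including $0$. Write $H_\sigma=\ker\lambda_\sigma$ for a continuous family of real linear forms $\lambda_\sigma$.

The point $2P(0)$ is the class of $(0,4\sigma)-(0,-4\sigma)$. Near the origin $y$ is a coordinate on the curve and $dx/y=2\,dy/F'(x)$, with $F'(0)=1/3$ when $\sigma=0$. So $2P(0)$ has a logarithm
\[w(\sigma)=(48\sigma,0)+O(|\sigma|^2).\]
Elements of $H_\sigma$ are values at $t=0$ of sections of $V$ over a punctured disk, so it suffices to find $\sigma\ne0$ with $\lambda_\sigma(w(\sigma))=0$. Now
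\[\lambda_\sigma(w(\sigma))=\lambda_0(48\sigma,0)+o(|\sigma|).\]
If $H_0$ does not contain $\C\times\{0\}$, this function takes both signs on every small circle about $0$, and we are done.

If $H_0$ did contain $\C\times\{0\}$, then for $\sigma=0$ all periods of
\[\frac{x\,dx}y=\frac{\sqrt x\,dx}{(x-1)\sqrt{x^2+\frac23x+\frac13}}\]
would lie on one real line. The residues at $x=1$ are $\pm1/\sqrt2$, so this line would be $i\R$. Consider the cycle lying over $[0,\infty]$, with small detours around the two poles. The real part of its period is, up to sign, twice the principal value of the integral from $0$ to $\infty$. Substituting $x\mapsto1/x$ on $(1,\infty)$, this principal value becomes
\[\int_0^1\frac{\sqrt x}{1-x}\left(\frac1{\sqrt{x^2+\frac23x^3+\frac13x^4}}-\frac1{\sqrt{x^2+\frac23x+\frac13}}\right)dx.\]
The integrand is positive, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slope}(2)]
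Fix $\sigma$ as in Lemma~\ref{lemma:sigma}, and pull back $A$ and $P$ to the curve $\CC$ with function field
\[\C\left(t^{1/(8k)},\ \left(\frac{t-t_1}{t-t_2}\right)^{1/6}\right).\]
The cover $\CC\to\P^1$ is Galois of degree $48k$, and $2g-2=80k-12$. There are six points over $\infty$, at which $I(P,\cdot)=5k$. There are six points over $0$, at which $I(P,\cdot)\ge8k$. The latter are the only points of bad reduction, and the reduction there is semistable. By Theorem~\ref{thm:total},
\[d_P\le80k-12-6(5k-1)-6(8k-1)=2k.\]

The frames \eqref{eq:frame1} and \eqref{eq:frame2} give
\[\deg\omega=48k\left(\tfrac38+\tfrac18-\tfrac16-\tfrac16\right)=8k.\]
If $\omega$ were not semistable, it would have a unique line subbundle of degree greater than $4k$. Being Galois stable, this subbundle would be spanned generically by $(p_0+p_1x)\,dx/y$ for coprime $p_0,p_1\in\C[t]$. We compute the orders of this section, divided by the ramification indices. They are $0$ away from $t_1,t_2,\infty$. At $t_j$ the order is $0$ if $p_0+p_1x_j$ vanishes at $t_j$, and $-1/6$ otherwise. At $\infty$ it is
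\[\min\left(\tfrac38-\deg p_0,\ \tfrac18-\deg p_1\right).\]
If $p_0$ or $p_1$ is non-constant, the total is negative. If both are constant and $p_1\ne0$, the total is at most $\frac18-\frac16<0$, because $x_1\ne x_2$. If $p_1=0$, it is $\frac38-\frac13=\frac1{24}$. So the subbundle has degree at most $2k$, a contradiction.
\end{proof}

\section{Examples and applications}\label{s:examples}

\subsection{Sharpness}
The bound $|T_{tor}|\le2g-2+\delta$ is attained by simply branched covers of a constant elliptic curve with torsion branch points \cite[\S8]{UU21}. Adding a constant factor shows that it is attained in every dimension. Outside the case described in Theorem~\ref{thm:main}(3), Corollary~\ref{cor:bound} gives $|T_{Betti}|\le2g-3+\delta$. For every $n$ and $g$, this is within one of the truth even for geometrically simple $A$.

To see this, let $A$ be the Jacobian of
\[y^2=x^{2n+1}-tx+t\]
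over $\C(t)$, and let $P$ be the class of $(1,1)-\infty$. (The case $n=1$ is an example in \cite{UU21}.) The curve is smooth away from $t=0$, $t=\infty$, and one further point, where it has a node and $A$ has bad reduction. The Galois group of the right side is transitive and contains a $2n$-cycle and a transposition, so it is the full symmetric group. For $n\ge2$, Zarhin's theorem \cite{Za} then says that the geometric endomorphism ring of $A$ is $\Z$. Thus $A$ is geometrically simple for all $n$.

At $t=0$, the point $P$ specializes to a non-zero element of the generalized Jacobian of $y^2=x^{2n+1}$, which is unipotent. So $P$ has infinite order and is not flat. Theorem~\ref{thm:main}(3) gives $d_P\ge1$, and
\[0\le|T_{Betti}|\le\delta-2-d_P\le0.\]
Hence $\delta=3$ and $d_P=1$, and no multiple of $P$ is tangent to $O$ anywhere.

Now pull back to a double cover of $\P^1$ branched over $2g+2$ points of good reduction. Then $\delta=6$, and $T_{Betti}$ is the set of ramification points. It has $2g+2=2g-4+\delta$ elements.

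\subsection{Normal functions}
Let $S\subset\CC$ now be any set of $\delta$ points, and $\CC^0=\CC\setminus S$. Let $V_\Z$ be a polarized variation of Hodge structure of weight $-1$ on $\CC^0$, whose Hodge bundles $V^p=V^{p,-1-p}$ vanish unless $-\ell\le p<\ell$. Let $P$ be an admissible normal function \cite{Sa}. The fibers of the intermediate Jacobian are the real tori $V_\R/V_\Z$, so $P$ lifts locally to a real-analytic map $\beta$ with values in $V_\R$. For $t\in\CC^0$, let $I(P,t)$ be the order of vanishing of $\beta-\beta(t)$ at $t$. If $mP(t)=0$, this is the multiplicity of $t$ as a zero of $mP$.

\begin{thm}\label{thm:normal}
If $\beta$ is not locally constant, then
\[\sum_{t\in\CC^0}\left(I(P,t)-1\right)\le\frac{\ell^2+1}2\,(2g-2+\delta).\]
\end{thm}

Abelian schemes are the case $\ell=1$, and the normal function of the Ceresa cycle has $\ell=2$. We do not claim that the constant is optimal for $\ell\ge2$.

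Write the flat connection as $D=\nabla+\theta\,dz+\theta^*d\zb$, where $\nabla$ is the Chern connection of the Hodge metric on $\bigoplus V^p$ and $\theta:V^p\to V^{p-1}$ is holomorphic. Flatness gives $R=\theta^*\theta-\theta\theta^*$. Let $\lambda_p$ be the square of the operator norm of $\theta$ on $V^p$. We need a sharp form of the Ahlfors--Schwarz lemma, for which see Hu, L\"u, and Zuo \cite[\S4]{HLZ}. We include the short argument.

\begin{lemma}\label{lemma:Schwarz}
For a variation as above on the disk $|z|<\rho$, and $|p|\le\ell$, we have $\lambda_p\le(\ell^2-p^2)H$, where $H=\rho^2/(\rho^2-|z|^2)^2$.
\end{lemma}

\begin{proof}
Shrinking $\rho$ and passing to the limit, we may assume that each $\lambda_p/H$ attains its maximum $m_p$. Suppose that $m_p>0$ is attained at $z_0$. Choose unit vectors $v\in V^p$ and $v'\in V^{p-1}$ at $z_0$ with $\theta v=\sqrt{\lambda_p}\,v'$ and $\theta^*v'=\sqrt{\lambda_p}\,v$. Extend $v$ and the linear form $\xi=\pair{\cdot,v'}$ to local holomorphic sections whose covariant derivatives vanish at $z_0$. The function
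\[\log|\xi(\theta v)|^2-\log|v|^2-\log|\xi|^2-\log H\]
has a maximum at $z_0$, and its first term is harmonic. Applying $\partial_z\partial_\zb$ at $z_0$ gives
\[0\ge\pair{Rv,v}-\pair{Rv',v'}-2H\ge2\lambda_p-\lambda_{p+1}-\lambda_{p-1}-2H.\]
Thus $2m_p-m_{p+1}-m_{p-1}\le2$, and this is trivially true if $m_p=0$. So the sequence $m_p-(\ell^2-p^2)$ is convex. It vanishes at $p=\pm\ell$, and is therefore non-positive in between.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Let $F^\bullet$ be the Hodge filtration. Since $P$ is holomorphic and horizontal, $D_\zb\beta\in F^0$ and $D_z\beta\in F^{-1}$. As $\beta$ is real,
\[f:=D_z\beta\in F^{-1}\cap\overline{F^0}=V^{-1},\]
and $f$ vanishes to order $I(P,t)-1$ at $t$. The $V^{-1}$ component of the identity $D_\zb f=D_z\bar f$ reads $\nabla_\zb f=\theta\bar f=\overline{\theta^*f}$. Hence
\[\pair{Rf,f}+|\nabla_\zb f|^2=|\theta f|^2,\]
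and Proposition~\ref{prop:curv}, applied to the bundle $V^{-1}$, gives
\begin{equation}\label{eq:normal}
dd^c\log|f|+d\alpha\ge[\dvsr f]-\frac i{2\pi}\lambda_{-1}\,dz\wedge d\zb.
\end{equation}

Put $\chi=2g-2+\delta$, and apply Lemma~\ref{lemma:Schwarz} on the universal cover of $\CC^0$. If $\chi>0$, the metric $4H|dz|^2$ has area $2\pi\chi$ on $\CC^0$, so the last form in \eqref{eq:normal} has mass at most $(\ell^2-1)\chi/2$. If $\chi\le0$, letting $\rho\to\infty$ shows that $\theta=0$. In either case $\|\theta\|=o(1/|z|)$ at the points of $S$, and so the same holds for $\alpha$.

We claim that $\log|f|\le(-1+o(1))\log|z|$ at each point of $S$. This may be checked after a base change $z=\zeta^e$, so we assume that the local monodromy is unipotent. View $P$ as an extension of $\Z$ by $V_\Z$. By admissibility, $1\in\Z$ lifts to a holomorphic section $e_F$ of $F^0$ in Deligne's canonical extension. If $e_\Z$ is a flat integral lift on a sector, then $w=e_\Z-e_F$ represents $P$. The coordinates of $w$ and $zD_zw$ in a flat frame are bounded by a power of $|\log|z||$. By Schmid's norm estimates \cite[Thm.~6.6]{Sc}, so are their Hodge norms.

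Now $\beta=u+\bar u$, where $u$ is the projection of $w$ to $\bigoplus_{p<0}V^p$. So $\beta-w$ lies in $F^0$ and has norm at most $3|w|$. Taking the $V^{-1}$ component of $D_z\beta=D_zw+D_z(\beta-w)$ gives
\[|f|\le|D_zw|+3\|\theta\|\,|w|,\]
which proves the claim.

We may therefore apply Proposition~\ref{prop:count} with $\Sigma=S$ and $c_t=-1$. If $\chi>0$, it shows that $f$ has at most $\chi+(\ell^2-1)\chi/2$ zeroes, counted with multiplicity. If $\chi\le0$, it shows that $f$ has at most $\chi$ zeroes, so $\chi=0$ and there are none.
\end{proof}

\begin{thebibliography}{CDMZ}

\bibitem[ACZ]{ACZ} Y.~Andr\'e, P.~Corvaja, and U.~Zannier, \emph{The Betti map associated to a section of an abelian scheme}, with an appendix by Z.~Gao, Invent. Math. \textbf{222} (2020), 161--202.

\bibitem[BC]{BC} F.~Barroero and L.~Capuano, \emph{Unlikely intersections in families of abelian varieties and the polynomial Pell equation}, Proc. Lond. Math. Soc. \textbf{120} (2020), 192--219.

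\bibitem[Bu]{Bu} A.~Buium, \emph{The abc theorem for abelian varieties}, Int. Math. Res. Not. (1994), 219--233.

\bibitem[CDMZ]{CDMZ} P.~Corvaja, J.~Demeio, D.~Masser, and U.~Zannier, \emph{On the torsion values for sections of an elliptic scheme}, J. Reine Angew. Math. \textbf{782} (2022), 1--41.

\bibitem[De]{De} P.~Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[Ed]{Ed} B.~Edixhoven, \emph{N\'eron models and tame ramification}, Compositio Math. \textbf{81} (1992), 291--306.

\bibitem[FC]{FC} G.~Faltings and C.-L.~Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[Ga]{Ga} G.~Gao, \emph{GCD and ABC inequalities for abelian varieties over function fields}, arXiv:2610.20379.

\bibitem[HLZ]{HLZ} T.~Hu, X.~L\"u, and K.~Zuo, \emph{Maximal destabilization of direct image sheaves, Arakelov equality and Kobayashi geodesics}, arXiv:2611.39609.

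\bibitem[MN]{MN} N.~Mok and S.-C.~Ng, \emph{Multiplicities of the Betti map associated to a section of an elliptic surface from a differential-geometric perspective}, arXiv:2206.09405.

\bibitem[MT]{MT} N.~Mok and W.-K.~To, \emph{Eigensections on Kuga families of abelian varieties, and finiteness of their Mordell--Weil groups}, J. Reine Angew. Math. \textbf{444} (1993), 29--78.

\bibitem[Ot]{Ot} N.~Ottolini, \emph{Singular intersections in families of abelian varieties}, arXiv:2506.15344.

\bibitem[Sa]{Sa} M.~Saito, \emph{Admissible normal functions}, J. Algebraic Geom. \textbf{5} (1996), 235--276.

\bibitem[Sc]{Sc} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

\bibitem[UU21]{UU21} D.~Ulmer and G.~Urz\'ua, \emph{Bounding tangencies of sections on elliptic surfaces}, Int. Math. Res. Not. (2021), 4768--4802; arXiv:2002.01906.

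\bibitem[UU22]{UU22} D.~Ulmer and G.~Urz\'ua, \emph{Transversality of sections on elliptic surfaces with applications to elliptic divisibility sequences and geography of surfaces}, Selecta Math. \textbf{28} (2022); arXiv:1908.02208.

\bibitem[UV]{UV} D.~Ulmer and J.~F.~Voloch, \emph{New unlikely intersections on elliptic surfaces}, arXiv:2508.06680.

\bibitem[Za]{Za} Yu.~G.~Zarhin, \emph{Hyperelliptic Jacobians without complex multiplication}, Math. Res. Lett. \textbf{7} (2000), 123--132.

\end{thebibliography}

\end{document}
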